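# Conserved energy-momentum charges for interacting fields in κ-Minkowski noncommutative spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the five translation charges of the 5D differential calculus on κ-Minkowski spacetime from free to self-interacting scalar fields. Varying the action with a noncommutative parameter, we obtain field equations with explicit conserved charges for arbitrary polynomial potentials, exactly in the noncommutativity scale. We also prove a converse for a general class of cubic field equations: any conserved energy-momentum is built from the generators of the 5D calculus. For a real field this singles out the energy $\hat Q_0+\hat Q_4$.

## Introduction

Arguments that combine gravity and quantum mechanics indicate that events cannot be localized below the Planck length. A much studied model of this limitation is κ-Minkowski spacetime,

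$$[x_j,x_0]=i\lambda x_j,\qquad [x_j,x_k]=0,$$

whose symmetries form the κ-Poincaré Hopf algebra [1]. This algebra has many bases of translation generators, and one would like conservation laws to decide which of them describes energy and momentum.

Noether charges were first derived in [2] with a 4D differential calculus. The 5D bicovariant calculus of Sitarz [3] was used by Freidel, Kowalski-Glikman and Nowak [4], and in Pranzetti's thesis [5] and its companion paper [6]. The main result of [5] is a set of five conserved charges $\hat Q_A$ for a free scalar field, with $\hat Q_0+\hat Q_4$ proposed as the energy. Further work has treated the Lorentz charges, the covariant phase space and the discrete symmetries [7–10].

All these charges belong to free fields, for which any function of momentum defines a conserved quantity. The interacting case was listed as open in [11], the difficulty being that the integral on κ-Minkowski is not cyclic. A quartic vertex is known to impose six inequivalent momentum constraints [12]. Conserved charges have been found for interacting particles when only space is noncommutative [13,14], but the field-theory problem is still described as unsolved in [14].

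In this work we establish the following.

1. For a complex field and any polynomial potential $U(\Phi\Phi^\dagger)$ there is a field equation that conserves all five charges of [5], with explicit interaction terms. For a quartic potential it reads
$$e^{\lambda P_0}(C_\lambda-m^2)\Phi=u\,\big[(1+e^{-2\lambda P_0})(\Phi\Phi^\dagger)\big]\Phi .$$
For a real field the same construction conserves $\hat Q_0+\hat Q_4$ and $\hat Q_i$.
2. If an equation with a nonvanishing vertex $\Phi\Phi^\dagger\Phi$ conserves any energy-momentum, it conserves exactly five translation-type charges. Up to one common function of momentum, they are those of the 5D calculus.
3. For a real field, $\hat Q_0+s\hat Q_4$ can be conserved together with $\hat Q_i$ only if $s=1$.
4. In 3+1 dimensions such a vertex cannot also be covariant under κ-deformed boosts. In 1+1 dimensions our equation is covariant and conserves energy, momentum and the boost charge.

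Our equations follow from varying the action with a noncommutative parameter. For free fields this gives the usual equation of motion, while with interactions it differs from the ordinary Euler–Lagrange equation.

In Chapter 1 we collect the algebraic tools, and in Chapter 2 we recall the free charges. Chapter 3 contains the Noether analysis with interactions. Chapter 4 gives the precise hypotheses of the converse statements and derives them. Analytic details and one longer proof are placed in the appendices.

Two methods are borrowed. Balancing twisted derivations against the twist of the integral was used by Mathieu and Wallet to obtain gauge-invariant actions [15]. Testing a quadratic invariant on resonant modes is due to Zakharov and Schulman [16].

## Chapter 1. Fields in κ-Minkowski spacetime

### 1.1 Plane waves and translation generators

We take $\lambda>0$ and $m>0$, and use the conventions of [5]. The plane waves $e_k=e^{i\vec k\cdot\vec x}e^{-ik_0x_0}$ satisfy $P_\mu e_k=k_\mu e_k$, $e_ke_l=e_{k\dot+l}$ and $e_k^\dagger=e_{\dot-k}$, where

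$$k\dot+l=(k_0+l_0,\ \vec k+\chi_k\vec l\,),\qquad \dot-k=(-k_0,\ -\vec k/\chi_k),\qquad \chi_k=e^{-\lambda k_0}. \tag{1.1}$$

A field is a superposition $a=\int d^4k\,\tilde a(k)e_k$ with ordinary commuting coefficients. We work in the algebra of fields defined in Appendix A. It contains the free wave packets and the terms of every order in the perturbative solutions of our equations.

Set

$$E=e^{-\lambda P_0},\qquad X_0=\frac{1-E}{\lambda},\qquad X_i=P_i .$$

From (1.1),

$$E(ab)=(Ea)(Eb),\qquad (Ea)^\dagger=E^{-1}a^\dagger,\qquad X_\mu(ab)=(X_\mu a)b+(Ea)X_\mu b. \tag{1.2}$$

The Klein–Gordon operator $K=C_\lambda-m^2$ has the symbol

$$K(k)=\frac{\chi_k+\chi_k^{-1}-2\gamma}{\lambda^2}-\frac{\vec k^{\,2}}{\chi_k}=K(\dot-k),\qquad \gamma=1+\frac{\lambda^2m^2}{2}. \tag{1.3}$$

The generators $\hat P_A$ of the 5D calculus are determined by

$$\mathcal D_\mu\equiv(\hat P_0+\hat P_4,\ \hat P_i)=E^{-1}X_\mu,\qquad \hat P_4=\tfrac\lambda2C_\lambda .$$

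We denote their eigenvalues by $\hat k_A$. On the mass shell $\Sigma=\{K=0\}$, the four-vector $p=(\hat k_0,\hat k_i)$ obeys

$$p^2=M^2\equiv\frac{\gamma^2-1}{\lambda^2},\qquad \chi^{-1}=\gamma+\lambda p_0,\qquad \hat k_4=\frac{\lambda m^2}{2}. \tag{1.4}$$

Thus $\Sigma$ is the part of a two-sheeted hyperboloid where $\gamma+\lambda p_0>0$. Its two components $\Sigma_\pm$ are distinguished by the common sign of $p_0$ and $k_0$.

### 1.2 Integration

The spatial and spacetime integrals are defined by

$$\langle e_k\rangle=\delta^3(\vec k)\,e^{-ik_0x_0},\qquad \int e_k=\delta^4(k).$$

We have $\langle P_ia\rangle=0$, and functions of $P_0$ commute with $\langle\cdot\rangle$. A spatial integral annihilated by $X_0$ is constant in time, because the only real zero of $1-e^{-\lambda k_0}$ is the simple zero at $k_0=0$.

The spacetime integral is known to be a twisted trace, $\int ab=\int(E^3b)a$ [4,15]. We need the corresponding rule at fixed time. We have

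$$\langle e_ke_l\rangle-\langle(E^3e_l)e_k\rangle=\big[\delta^3(\vec k+\chi_k\vec l\,)-\delta^3(\vec k+\vec l/\chi_l)\big]e^{-i(k_0+l_0)x_0}.$$

Interpolate between the two delta functions with $r_u=(1-u)\chi_k+u/\chi_l$. Since $r_1-r_0=(1-\chi_k\chi_l)/\chi_l$, a factor $X_0$ can be extracted:

$$\langle ab\rangle-\langle(E^3b)a\rangle=X_0\,T(a,b), \tag{1.5}$$

where $T$ is the bilinear map

$$T(e_k,e_l)=-\lambda\,e^{-i(k_0+l_0)x_0}\int_0^1du\ \frac{l_i}{\chi_l}\,(\partial_i\delta^3)(\vec k+r_u\vec l\,). \tag{1.6}$$

This kernel has no pole at zero total energy. At each order in $\lambda$, $T$ is the spatial integral of a local density, and it vanishes at $\lambda=0$.

## Chapter 2. Noether charges of the free field

We first put the charges of [5] in a form that also applies off shell. When $\vec k+\chi_k\vec l=0$, equation (1.3) gives

$$K(k)-\chi_k\chi_lK(l)=\lambda^{-2}(1-\chi_k\chi_l)(\chi_k^{-1}+\chi_l-2\gamma).$$

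Therefore

$$\langle(Ka)b\rangle-E\langle a\,Kb\rangle=X_0\,\Omega(a,b),\qquad \Omega(a,b)=\frac1\lambda\big\langle(E^{-1}a)b+a\,Eb-2\gamma\,ab\big\rangle. \tag{2.1}$$

To a real function $f$ of momentum, which we call a weight, we associate

$$Q_f=\Omega\big(f(P)\Phi,\Phi^\dagger\big).$$

Let $\Phi=\int d^4k\,A(k)\,\delta(K)\,e_k$ be a free wave packet, with $A$ smooth and compactly supported. The spatial integral of $e_ke_l^\dagger$ contains $\chi_k^{-3}\delta^3(\hat k_i-\hat l_i)$. By (1.4), the remaining factor in $\Omega$ is $\hat k_0+\hat l_0$, which removes the terms with $k$ and $l$ on opposite sheets. Moreover $d^4l=\chi_l^3\,dl_0\,d^3\hat l$, and $\partial K/\partial l_0=2\hat l_0$ at fixed $\hat l_i$. It follows that

$$Q_f=\int d^4k\ |A(k)|^2\,f(k)\,\mathrm{sgn}(\hat k_0)\,\delta(C_\lambda(k)-m^2). \tag{2.2}$$

For $f=\hat k_A$ these are the five charges $\hat Q_A$ of [5,6] for a complex field. For a real field the charges are $\frac12Q_f$.

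## Chapter 3. Noether analysis with interactions

### 3.1 Variations with a noncommutative parameter

The Noether argument needs the action to be stationary under the symmetry variation. In κ-Minkowski that variation has noncommutative parameters, so we require stationarity under variations of the same kind. The 5D calculus supplies a suitable parameter. By its commutation rules [3,5], the one-form $\epsilon=dx_0-dx_4$ obeys

$$a\,\epsilon=\epsilon\,(Ea). \tag{3.1}$$

As in [5], the generators $P_\mu$ do not act on the parameter.

Consider the Lagrangian

$$\mathcal L=(E^{-1}\Phi)\,K\Phi^\dagger-U(\rho),\qquad \rho=\Phi\Phi^\dagger,\qquad U(\rho)=\sum_{n\ge2}u_n\rho^n, \tag{3.2}$$

where $U$ is a real polynomial. Take $\delta\Phi=\epsilon\psi$ and $\delta\Phi^\dagger=\epsilon\psi'$, where $\psi,\psi'$ are independent and have smooth compactly supported Fourier transforms. Then $\delta\rho=\epsilon\sigma$ with $\sigma=\psi\Phi^\dagger+(E\Phi)\psi'$, and

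$$\delta\mathcal L=\epsilon\Big[(E^{-1}\psi)K\Phi^\dagger+\Phi K\psi'-\sum_nu_n\sum_{j=0}^{n-1}(E\rho^{\,n-1-j})\,\sigma\,\rho^j\Big]. \tag{3.3}$$

Introduce the following deformation of $U'(\rho)$:

$$Z[\rho]=\sum_nu_n\sum_{j=0}^{n-1}(E^2\rho^j)\,\rho^{\,n-1-j},\qquad Z^\dagger=E^{-2}Z. \tag{3.4}$$

The second relation follows from $\rho^\dagger=\rho$ and the substitution $j\to n-1-j$. By the twisted trace property, the double sum in (3.3) integrates to $\int(EZ)\sigma=\int\sigma Z^\dagger$. Hence

$$\delta S=\epsilon\int\Big[\psi\,\big(EK\Phi^\dagger-\Phi^\dagger Z^\dagger\big)+\big(K\Phi-E(Z\Phi)\big)\psi'\Big].$$

The two stationarity conditions are conjugates of each other, and they amount to

$$\boxed{\ e^{\lambda P_0}(C_\lambda-m^2)\,\Phi=Z[\Phi\Phi^\dagger]\,\Phi\ } \tag{3.5}$$

For $U=0$ this is equivalent to the equation studied in [5]. For $\lambda\to0$ it is the usual nonlinear Klein–Gordon equation. A commuting parameter would have produced $E^3$ in place of $E^2$ in the definition of $Z$.

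There are five symmetry variations. For $(\psi,\psi')=(X_\mu\Phi,X_\mu\Phi^\dagger)$, equations (1.2) and (3.3) give $\delta\mathcal L=\epsilon X_\mu\mathcal L$. For $(\psi,\psi')=(E\Phi,-\Phi^\dagger)$ they give $\delta\mathcal L=0$.

### 3.2 Conserved charges

We now derive the five charges using only (3.5), so the result does not depend on any convention about $\epsilon$.

The basic identity concerns the potential. Each term of $(EZ)X_\mu\rho$ has the form $(E^3\rho^j)(E\rho^{\,n-1-j})X_\mu\rho$. We move its first factor to the right with (1.5), and use

$$\sum_{j=0}^{n-1}(E\rho^{\,n-1-j})(X_\mu\rho)\rho^j=X_\mu(\rho^n).$$

This gives

$$\langle(EZ)X_\mu\rho\rangle=X_0\big(\delta_{\mu0}\langle U\rangle-R_\mu[\rho]\big),\qquad R_\mu[\rho]=\sum_nu_n\sum_{j=1}^{n-1}T\big((E\rho^{\,n-1-j})X_\mu\rho,\ \rho^j\big). \tag{3.6}$$

Let $X$ be any of the five operators $X_\mu,E$. On a solution of (3.5), equation (2.1) becomes

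$$X_0\,\Omega(E^{-1}X\Phi,\Phi^\dagger)=\big\langle[X(Z\Phi)]\,\Phi^\dagger\big\rangle-\big\langle(X\Phi)\Phi^\dagger Z^\dagger\big\rangle.$$

In the last term we move $Z^\dagger$ to the left with (1.5). Since $E^3Z^\dagger=EZ$,

$$X_0\Big[\Omega(E^{-1}X\Phi,\Phi^\dagger)+T\big((X\Phi)\Phi^\dagger,Z^\dagger\big)\Big]=\big\langle[X(Z\Phi)-(EZ)X\Phi]\,\Phi^\dagger\big\rangle. \tag{3.7}$$

For $X=E$ the right side vanishes. For $X=X_\mu$ it equals, by (1.2) and (3.6),

$$\langle(X_\mu Z)\rho\rangle=\langle X_\mu(Z\rho)\rangle-\langle(EZ)X_\mu\rho\rangle=X_0\big(\delta_{\mu0}\langle Z\rho-U\rangle+R_\mu[\rho]\big).$$

We conclude that *for every polynomial $U$ and every solution of (3.5), the following five quantities are independent of time:*

$$\begin{aligned}
\mathcal Q_\mu&=\Omega(\mathcal D_\mu\Phi,\Phi^\dagger)+T\big((X_\mu\Phi)\Phi^\dagger,Z^\dagger\big)-R_\mu[\rho]-\delta_{\mu0}\langle Z\rho-U\rangle,\\
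\mathcal Q_4&=\frac{\lambda m^2}{2}\Big[\Omega(\Phi,\Phi^\dagger)+T\big((E\Phi)\Phi^\dagger,Z^\dagger\big)\Big].
\end{aligned} \tag{3.8}$$

No expansion in $\lambda$ or in the couplings has been made in deriving them. For $U=0$, equation (2.2) shows that $(\mathcal Q_0,\mathcal Q_i,\mathcal Q_4)$ are exactly the charges $(\hat Q_0+\hat Q_4,\hat Q_i,\hat Q_4)$ of [5]. The real parts of (3.8) are also conserved and have the same free limit.

As a check, let $\lambda\to0$. Then $T$ and $R_\mu$ vanish, $Z\to U'$, and $\Omega(a,b)\to i\langle\dot ab-a\dot b\rangle$. Eliminating $\ddot\Phi$ with the field equation gives the standard energy,

$$\mathcal Q_0\to\big\langle|\dot\Phi|^2+|\nabla\Phi|^2+m^2|\Phi|^2+U\big\rangle .$$

The factor $E^{-1}$ in (3.2) serves only to match the weights of [5]. If one starts from the κ-Poincaré-invariant action $\int(\Phi K\Phi^\dagger-U)$, the same variation gives $K\Phi=Z\Phi$. Equations (3.7) and (3.8) then hold with $\Omega(E^{-1}X\Phi,\Phi^\dagger)$ replaced by $\Omega(X\Phi,\Phi^\dagger)-\lambda\langle(X\Phi)\Phi^\dagger Z^\dagger\rangle$. There are again five conserved charges, now with weights $\chi\hat k_A$.

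### 3.3 Real fields

For $\Phi^\dagger=\Phi$ we take $\mathcal L=\frac12(E^{-1}\Phi)K\Phi-U(\Phi)$, with $U$ a real polynomial. The variation $\delta\Phi=\epsilon\psi$ gives

$$\delta S=\epsilon\int\Big[\tfrac12(1+E^4)K\Phi-EZ[\Phi]\Big]\psi,$$

so the field equation is

$$\cosh(2\lambda P_0)\,(C_\lambda-m^2)\Phi=E^{-1}Z[\Phi]. \tag{3.9}$$

Both sides are Hermitian, by (3.4). From (2.1), (1.2) and (1.5),

$$\begin{aligned}
X_0\,\Omega(\mathcal D_\mu\Phi,\Phi)&=\langle(X_\mu E^{-1}K\Phi)\Phi\rangle-\langle(X_\mu\Phi)EK\Phi\rangle\\
&=X_0\big[\delta_{\mu0}\langle(E^{-1}K\Phi)\Phi\rangle-T(X_\mu\Phi,EK\Phi)\big]-\big\langle[(1+E^4)K\Phi]\,X_\mu\Phi\big\rangle.
\end{aligned}$$

On a solution, the last integral is $2\langle(EZ)X_\mu\Phi\rangle$, and (3.6) applies with $\Phi$ in place of $\rho$. Thus *every solution of (3.9) conserves*

$$\mathcal Q_\mu=\tfrac12\Omega(\mathcal D_\mu\Phi,\Phi)+\tfrac12T(X_\mu\Phi,EK\Phi)-R_\mu[\Phi]+\delta_{\mu0}\big\langle U-\tfrac12(E^{-1}K\Phi)\Phi\big\rangle. \tag{3.10}$$

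For $U=0$ these are the real-field charges $\hat Q_0+\hat Q_4$ and $\hat Q_i$.

### 3.4 The case of 1+1 dimensions

With one space dimension, (1.5) holds with $E$ in place of $E^3$, and $Z$ reduces to $U'$. Varying $\int\big(\frac12\Phi K\Phi-U(\Phi)\big)$ with the parameter (3.1) gives the κ-Poincaré-covariant equation

$$(C_\lambda-m^2)\Phi=U'(\Phi). \tag{3.11}$$

The boost acts as $Ne_k=iBe_k$, where

$$B=k_1\partial_{k_0}+\Big(\frac{1-\chi^2}{2\lambda}-\frac\lambda2k_1^2\Big)\partial_{k_1}.$$

It commutes with $K$. Since there are no rotations, its coproduct [1] gives the same Leibniz rule as (1.2). Applying $iB$ to $\delta(k_1)e^{-ik_0x_0}$ also shows that

$$\langle Na\rangle=-\tfrac12X_0(1+E)\langle x_1a\rangle .$$

Let $X$ be $X_0$, $P_1$ or $N$. We write $\simeq$ for equality up to $X_0$ acting on terms that are linear in $U$ and built from $T$ and spatial integrals. Then

$$E\langle(E\Phi)XU'\rangle\simeq\langle X(\Phi U')\rangle-\langle(X\Phi)U'\rangle\simeq-\langle(EU')X\Phi\rangle.$$

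On a solution of (3.11), equation (2.1) and the argument for (3.6) now give

$$X_0\,\Omega(E\Phi,X\Phi)=\langle(EU')X\Phi\rangle-E\langle(E\Phi)XU'\rangle\simeq2\langle(EU')X\Phi\rangle\simeq2\langle XU\rangle\simeq0 .$$

So *for every polynomial $U$, equation (3.11) conserves energy, momentum and the boost charge*. Each is the free expression $\Omega(E\Phi,X\Phi)$ plus the terms linear in $U$ collected in these steps.

## Chapter 4. Uniqueness of energy and momentum

We return to 3+1 dimensions and ask whether another interaction could conserve different charges. No action principle is assumed. We consider $K\Phi=g\,\mathcal V[\Phi]+O(g^2)$, where

$$\mathcal V[\Phi]=\int d^4k\,d^4l\,d^4n\ V(k,l,n)\,\tilde\Phi(k)\overline{\tilde\Phi(l)}\tilde\Phi(n)\ e_ke_l^\dagger e_n+\dots \tag{4.1}$$

Here $V$ is any smooth complex function. The dots stand for the orderings $\Phi\Phi\Phi^\dagger$ and $\Phi^\dagger\Phi\Phi$, also with arbitrary smooth kernels.

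### 4.1 Resonances

We label on-shell modes by $p\in\Sigma$, and write $e_j,\chi_j,f_j$ for quantities evaluated at $p_j$. Four modes form a *resonance* if $e_1e_2^\dagger e_3e_4^\dagger=1$, that is, $e_1e_2^\dagger=e_4e_3^\dagger$. Comparing the eigenvalues of $X_\mu$, this means

$$\chi_1(p_1-p_2)=\chi_4(p_4-p_3)\equiv q,\qquad \tau\equiv\frac{\chi_1}{\chi_2}=\frac{\chi_4}{\chi_3}=1-\lambda q_0. \tag{4.2}$$

For given $q\ne0$ with $\lambda q_0<1$, the momenta $p_1$ and $p_4$ range independently over the hyperplane section

$$\Pi_q=\{p\in\Sigma:\ 2p\cdot q=(\gamma+\lambda p_0)\,q^2\}.$$

We call a resonance *generic* if

- the four vectors $\mathcal D(p_j)$ span a three-dimensional space, or equivalently $\mathcal D(p_1),\mathcal D(p_4),q$ are independent;
- $\chi_1\ne\chi_2$, $\chi_1\neq\chi_4$ and $p_2\ne-p_3$.

An affine 2-plane meets the hyperboloid in at most a curve. Hence generic resonances are dense in $\Pi_q\times\Pi_q$ whenever $\Pi_q$ is a surface, $q_0\ne0$ and $\vec q\ne0$.

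The same observation gives a *spanning property*. Put $\hat p=(p,\lambda m^2/2)$ and $\hat q=(q,0)$ in $\mathbb R^5$. The vectors $\hat p$ from any open piece of the surface $\Pi_q$ span a hyperplane of $\mathbb R^5$. This hyperplane contains $\hat q$ only if $(2-\lambda q_0)q^2=0$. So for $q^2\neq0$ these vectors and $\hat q$ together span $\mathbb R^5$. The same holds for the section $p\cdot v=0$ and the vector $\hat v=(v,0)$, when $v$ is spacelike.

At a generic resonance, only cyclic reorderings of the four factors have product 1. To see this, apply the Leibniz rule (1.2) to any ordering with product 1. It gives a linear relation among the $X$-eigenvalues of the factors, in which the coefficient of each factor is the $E$-eigenvalue of everything to its left. By genericity this relation is unique up to scale. For the original ordering the coefficients are $1,\chi_1,\tau,\chi_4$. They are distinct, by genericity and because $\chi\ne1$ on $\Sigma$. The coefficient of a factor, multiplied by its $E$-eigenvalue, is the coefficient of its cyclic successor. The relation therefore determines the cyclic order.

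### 4.2 Conservation in scattering

To first order in $g$, equation (2.1) gives

$$X_0Q_f=g\big[\langle(f\mathcal V)\Phi^\dagger\rangle-E\langle(f\Phi)\mathcal V^\dagger\rangle\big], \tag{4.3}$$

with a free field on the right side. Take $\Phi=\sum_jz_j\Phi_j$, where the $\Phi_j$ are narrow wave packets around a generic resonance, and extract the coefficient of $z_1\bar z_2z_3\bar z_4$.

The non-cyclic orderings have nonzero spatial momentum and drop out. For the cyclic ones, the total four-momentum is a submersion on $\Sigma^4$. Indeed, varying $p_2$ and $p_3$ changes the difference of the two expressions for $q$ in (4.2) by any vector in $p_2^\perp+p_3^\perp=\mathbb R^4$. The coefficient is therefore a Schwartz function of time. Its time integral is proportional to the change of $Q_f$ in the collision.

We say that $Q_f$ is *conserved in scattering* if this integral vanishes for all such packets. This is necessary for $Q_f$ to have a conserved completion $Q_f+gQ^{(4)}+\dots$ in which the corresponding coefficient of $Q^{(4)}$ vanishes as $x_0\to\pm\infty$. The quartic corrections in Chapter 3 are of this kind. The same submersion argument applies to them, because in (1.6) $r_u-r_0$ is a smooth multiple of the total energy.

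Only the orderings $e_1e_2^\dagger e_3e_4^\dagger$ and $e_3e_4^\dagger e_1e_2^\dagger$ contribute to (4.3). By the twisted trace property, the integral of the second is $\tau^3$ times that of the first. Writing $V_{123}=V(p_1,p_2,p_3)$, conservation in scattering is thus equivalent to

$$V_{123}\,f_4+\tau^3V_{341}\,f_2-\overline{V_{432}}\,f_1-\tau^3\overline{V_{214}}\,f_3=0 \tag{4.4}$$

at all generic resonances.

### 4.3 Selection of the 5D calculus

Let $f:\Sigma\to\mathbb R^\nu$ be a collection of real-analytic weights, all conserved in scattering. We make two assumptions.

**(H1)** $V_{123}\ne0$ on a dense subset of the generic resonances.

**(H2)** On each sheet there is a point where $f$ and its three first derivatives are linearly independent.

Assumption (H1) says that the theory interacts. Assumption (H2) says that the collection contains an energy-momentum. It holds if, near some point of each sheet, the three ratios of momentum to energy are coordinates on $\Sigma$. Under these assumptions we have the following result.

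*There are an analytic function $c$ on $\Sigma$ and a constant linear map $L:\mathbb R^5\to\mathbb R^\nu$, of rank at least four, such that*

$$f(p)=c(p)\,L\hat p. \tag{4.5}$$

*Moreover, with $\tilde c=c/\chi$, the vertex satisfies*

$$\tilde c_4V_{123}=\tilde c_1\overline{V_{432}}=\tau^2\tilde c_2V_{341}=\tau^2\tilde c_3\overline{V_{214}} \tag{4.6}$$

*at all generic resonances. Conversely, (4.6) implies that all five weights $c\,\hat k_A$ are conserved in scattering.*

By (H1), (4.4) and continuity, every generic resonance satisfies

$$f_1\wedge f_2\wedge f_3\wedge f_4=0. \tag{4.7}$$

This equation no longer contains the vertex. In Appendix B we prove that (4.7) and (H2) imply (4.5).

To obtain (4.6), note that the $\hat p_j$ span a three-dimensional space, with the single relation

$$\chi_4\hat p_4+\chi_1\hat p_2-\chi_1\hat p_1-\chi_4\hat p_3=0. \tag{4.8}$$

The map $L$ is injective on this space for a dense set of generic resonances. Otherwise its kernel, spanned by one vector $y\ne0$, would satisfy $\hat p_1\wedge\hat p_4\wedge\hat q\wedge y=0$ on an open set. The spanning property would then give $\hat q\wedge y=0$ for an open set of $q$, which is impossible. After inserting (4.5), the coefficients of (4.4) must therefore be proportional to those of (4.8). This is (4.6), and it extends to all generic resonances by continuity. The converse follows directly from (4.8).

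Any further conserved analytic weight could be appended to $f$, and the result applied again. So the space of conserved analytic weights has dimension exactly five. For the quartic case of (3.5) we have $V_{123}=\chi_4(1+\tau^2)$ and $c=1$, and all four members of (4.6) equal $1+\tau^2$. The charges (3.8) thus exhaust its conserved translation-type charges.

The result also excludes the Majid–Ruegg weights $k_\mu$, which arise from the 4D calculus [2]. They satisfy (H2) near $\vec k=0$. But $k_0=\lambda^{-1}\ln(\gamma+\lambda p_0)$, so their ratios are not rational functions of $\hat p$. No massive equation satisfying (H1) can conserve all four.

### 4.4 The energy of a real field

For a complex field, both $\hat Q_0$ and $\hat Q_0+\hat Q_4$ have conserved extensions. For a real field the interaction distinguishes between them.

Let $\Phi$ be real, and let $\mathcal V$ be a Hermitian cubic term. It can be written as the first term of (4.1), and we assume (H1). By the twisted trace property, the time integral of (4.3) is proportional to $\int(f^\sharp\mathcal V)\Phi$, where

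$$f^\sharp(k)=f(k)-\chi_k^3f(\dot-k),\qquad f^\sharp(\dot-k)=-\chi_k^{-3}f^\sharp(k).$$

Take $\Phi=\sum_j(z_j\Phi_j+\bar z_j\Phi_j^\dagger)$. The four cyclic orderings give a linear relation among the $f^\sharp_j$, in which $f_4^\sharp$ has coefficient $V_{123}$. Hence (4.7) holds for $f^\sharp$.

For $f=(\hat k_0+s\hat k_4,\ \hat k_i)$ we use $\mathcal D_\mu(\dot-k)=-\chi\mathcal D_\mu(k)$ and find

$$f^\sharp=(1+\chi^4)\,(h,\vec p\,),\qquad h=\frac{\chi^{-1}-1}{\lambda}+(s-1)\frac{\lambda m^2}{2}\,\frac{1-\chi^3}{1+\chi^4}.$$

Assumption (H2) could fail only if $h=\vec p\cdot\nabla h$ on a whole sheet. This is impossible, since $h$ is a smooth radial function of $\vec p$ that does not vanish identically. So $(h,\vec p\,)=c'L\hat p$ for some function $c'$.

Let $L_i$ be the spatial rows of $L$. The quadratic forms $\hat k_i\,L_j\hat p-\hat k_j\,L_i\hat p$ have rank at most four and vanish on the cone over $\Sigma$. That cone is an open part of a nondegenerate quadric in $\mathbb R^5$, so these forms are zero. Hence $L_i\hat p$ is a constant multiple of $\hat k_i$, and $c'$ is constant. The radial function $h$ must then be affine in $p_0$, and so in $\chi^{-1}$. This forces $s=1$.

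Therefore *a real field satisfying (H1) can conserve $\hat Q_0+s\hat Q_4$ together with $\hat Q_i$ only for $s=1$*. Section 3.3 shows that this value is attained. It is the combination proposed in [5].

### 4.5 Boost covariance

Finally we show that *under (H1) and (H2) the vertex (4.1) cannot be κ-Lorentz covariant*.

A Lorentz generator $B$ acts as a vector field on momentum space, linearly on $p$. Its coproduct [1] has the following consequence: if $k$ and $k\dot+l$ both move by $B$, then $l$ moves by a Lorentz generator that depends only on $B$ and $k$. The vertex is covariant when $V$ is unchanged as the momenta of its three partial products all move by the same generator.

At a resonance, let the momenta of $e_1$, $e_1e_2^\dagger$ and $e_4$ move by $B$. These are the partial products for both $V_{123}$ and $V_{432}$, so both are invariant. The partial products for $V_{341}$ are $e_3$, $e_3e_4^\dagger$ and $e_2$. Multiplied on the left by $e_1e_2^\dagger$, they become $e_4$, $1$ and $e_1$. They therefore all move by one generator, and $V_{341}$ is invariant too.

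Where $V$ and $c$ do not vanish, the first equality in (4.6) gives

$$(B\ln|\tilde c|)(p_1)=(B\ln|\tilde c|)(p_4).$$

The pairs $(p_1,p_4)$ occurring here are dense in $\Sigma\times\Sigma$, as one sees by taking $q$ small and orthogonal to a given pair. Thus $B\ln|\tilde c|$ is constant for every $B$. The Lorentz algebra is spanned by commutators, so all these constants vanish and $\tilde c$ is constant on each sheet.

Equation (4.6) now says that $\tau^2$ is invariant. But a boost in direction $j$ changes $\tau$ at the rate $-\lambda q_j\tau$, which is a contradiction. With $d$ space dimensions the factor $\tau^2$ becomes $\tau^{d-1}$, in agreement with Section 3.4.

## Conclusions

The five charges of the 5D calculus survive polynomial self-interactions of a complex field, provided the field equation is derived with a noncommutative variation parameter. The interaction also removes most of the freedom in choosing translation generators. Under (H1) and (H2), only linear combinations of the $\hat k_A$, multiplied by one common function, can be conserved. For a real field, $\hat Q_0+\hat Q_4$ is the only member of the family $\hat Q_0+s\hat Q_4$ that can accompany the momenta $\hat Q_i$. Under the same hypotheses, in 3+1 dimensions these conservation laws exclude κ-boost covariance of the vertex.

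The analysis is classical. The conservation identities are exact, but we construct solutions only as formal series in the couplings and make no claim about convergence. We do not claim conservation of angular momentum in 3+1 dimensions. The uniqueness results do not cover massless fields or equations that violate (H1).

## Appendix A. The algebra of fields and perturbative solutions

We use two standard facts about wave front sets [17, Section 8.2].

- Two distributions can be multiplied if no covector of one wave front set is opposite to a covector of the other. The wave front set of the product lies in the union of the two sets and their fibrewise sums.
- For a compactly supported distribution pushed forward by a submersion, every covector in the wave front set of the result pulls back, at some point, into the original wave front set.

The vector fields

$$Y_L=\partial_{k_0}-\lambda k_i\partial_{k_i},\qquad Y_R=\partial_{k_0}$$

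generate left and right multiplication of $e_k$ by $e^{-isx_0}$. Let $\Gamma_\pm$ be the convex cones of covectors $\zeta$ with $\pm\zeta(Y_L)>0$ and $\pm\zeta(Y_R)>0$. We define $\mathcal A$ as the set of fields whose Fourier transform is a compactly supported distribution with wave front set in $\Gamma_+\cup\Gamma_-$.

**Algebraic operations.** Smooth functions of $P$ and the Lorentz generators preserve $\mathcal A$. So does conjugation, because $k\mapsto\dot-k$ exchanges $Y_L$ with $-Y_R$.

The transform of $ab$ is the push-forward of $\tilde a\otimes\tilde b$ by $\dot+$. A covector $\zeta$ in its wave front set pulls back to a pair $(\zeta',\zeta'')$ with both entries nonzero, so they lie in the wave front sets of $\tilde a$ and $\tilde b$. Associativity gives

$$\zeta(Y_L)=\zeta'(Y_L),\qquad \zeta'(Y_R)=\zeta''(Y_L),\qquad \zeta''(Y_R)=\zeta(Y_R).$$

All these numbers have the same sign, so $ab\in\mathcal A$.

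**Spatial integrals.** The conormals of $\vec k=0$ annihilate $Y_R$, so $\langle a\rangle$ is defined. A nonzero conormal of $\vec k+r_u\vec l=0$ has a nonzero $k$-component that annihilates $\theta Y_L+(1-\theta)Y_R$, where $\theta=(1-u)\chi_k/r_u\in[0,1]$. It is therefore outside the wave front set of $\tilde a\otimes\tilde b$, as is its opposite, and $T(a,b)$ is defined. The kernel identities (1.5) and (2.1) thus hold in $\mathcal A$. All the resulting functions of time have compactly supported Fourier transforms.

**Solutions.** We have $Y_LK=2\hat k_0(k)$ and $Y_RK=-2\hat k_0(\dot-k)$. On $\Sigma$ these have the same sign, since $\dot-$ exchanges the sheets. Hence free wave packets belong to $\mathcal A$. For the same reason the distribution $G=(K+i0\,\hat k_0)^{-1}$ has wave front set in $\Gamma_+$, and $\bar G$ in $\Gamma_-$.

Given $a\in\mathcal A$, use a pseudodifferential partition of unity to write $\tilde a=a_++a_-$, with $a_\pm$ compactly supported and with wave front sets in $\Gamma_\pm$. By convexity of the cones, $\tilde b=Ga_++\bar Ga_-$ defines a field $b\in\mathcal A$, and $Kb=a$.

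Starting from any free wave packet, equations (3.5), (3.9) and (3.11) can therefore be solved recursively in $\mathcal A$ to all orders in the couplings, at finite $\lambda$. For a real field one starts from a real packet and takes the Hermitian part at each step.

## Appendix B. Solution of the resonance condition

We prove that (4.7) and (H2) imply (4.5).

**Small momentum transfer.** Let $v$ be spacelike, and let $p,p'\in\Sigma$ be orthogonal to $v$. Then $v$ is tangent to $\Sigma$ at both points. If $v_0\ne0$, there are generic resonances with $q=tv$ such that $p_1\to p$ and $p_4\to p'$ as $t\to0$. For them $p_2=p_1-tv/\chi_1$ and $p_3=p_4-tv/\chi_4$. Dividing (4.7) by $t^2$ and taking the limit gives

$$f(p)\wedge\partial_vf(p)\wedge f(p')\wedge\partial_vf(p')=0. \tag{B.1}$$

The case $v_0=0$ follows by continuity.

**A differential condition.** We work in a small ball where the independence in (H2) holds. Fix $v$, and for $p\cdot v=0$ consider the 2-planes

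$$\ell_p=\mathrm{span}\{f(p),\partial_vf(p)\}.$$

By (B.1), any two of them share a line. They do not all lie in one 3-space, because their span contains $f$ and all its first derivatives.

It follows that they all share one line. Indeed, two distinct planes of the family meet in a line $\mathbb Rz$ and span a 3-space $S$. A plane of the family that does not contain $z$ meets these two in different lines, so it lies in $S$. Some plane does not lie in $S$, and it meets $S$ exactly in $\mathbb Rz$. Every plane inside $S$ has to meet that one, so it contains $z$ as well.

Thus $z=\beta f+\beta'\partial_vf$ on the surface $p\cdot v=0$, with smooth coefficients. The coefficient $\beta'$ vanishes only where $f$ is parallel to $z$, and these points are isolated. We differentiate along a tangent vector $v'$ of this surface and use continuity. The Hessian of $f$ on the hyperboloid then satisfies

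$$\nabla^2f(v,v')\in\mathrm{span}\{f,\ \partial_vf,\ \partial_{v'}f\}\qquad\text{for all tangent }v\perp v'. \tag{B.2}$$

Condition (B.2) is unchanged by a conformal change of metric, and by multiplying $f$ by a nonvanishing function. We may therefore use the flat metric in the stereographic coordinates

$$p=\frac{M}{1-\xi^2}\big(\pm(1+\xi^2),\ 2\vec\xi\,\big),$$

and divide $f$ by a nonvanishing component to bring it to the form $(1,F)$. The vectors $F_i=\partial F/\partial\xi_i$ are independent, and (B.2) becomes

$$v^iv'^jF_{ij}\in\mathrm{span}\{v^iF_i,\ v'^iF_i\}\qquad\text{for }v\perp v'.$$

**The algebraic step.** We claim that

$$F_{ij}=\alpha_iF_j+\alpha_jF_i+\delta_{ij}H \tag{B.3}$$

for a one-form $\alpha$ and a vector $H$. The part of $F_{ij}$ in a complement of the span of the $F_k$ vanishes on orthogonal pairs, so it is proportional to $\delta_{ij}$. Write the rest as $\Lambda^k_{ij}F_k$. The condition on $\Lambda$ is that $\Lambda^3_{12}=0$ in every orthonormal frame, and it defines a rotation-invariant subspace.

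Tensors symmetric in $ij$ decompose into spins $1\oplus1\oplus2\oplus3$. The two spin-1 parts are those appearing in (B.3), and they satisfy the condition. The spin-3 tensor $|\epsilon_{ijk}|$ violates it. So does the spin-2 tensor $\epsilon_{ikl}S_{lj}+\epsilon_{jkl}S_{li}$, with $S$ diagonal and traceless and $S_{11}\ne S_{22}$. Spins 2 and 3 each occur once, so both are excluded. This proves (B.3).

**Integration.** For distinct $i,j,k$, the identity $\partial_kF_{ij}=\partial_jF_{ik}$ reads

$$(\partial_k\alpha_i-\alpha_k\alpha_i)F_j-(\partial_j\alpha_i-\alpha_j\alpha_i)F_k+(\partial_k\alpha_j-\partial_j\alpha_k)F_i=0 .$$

So the tensor $\partial_k\alpha_i-\alpha_k\alpha_i$ is diagonal in every orthonormal frame, and hence proportional to $\delta_{ki}$. In particular $\alpha$ is closed. Write $\alpha=-d\ln w$. Then $\partial_i\partial_jw$ is proportional to $\delta_{ij}$, and by (B.3) so is $\partial_i\partial_j(wF)$.

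A function on a ball whose Hessian is proportional to $\delta_{ij}$ is a linear combination of $1,\xi_i,\xi^2$. These span the same space as the five functions $(1-\xi^2)\hat k_A$. Thus $f=c\,L\hat p$ on the ball, and (H2) gives $\operatorname{rank}L\ge4$.

By analyticity, $f\wedge L\hat p=0$ on the whole sheet. The function $c$ therefore extends analytically wherever $L\hat p\ne0$, which excludes at most one point. At such a point three components $y_i$ of $L\hat p$ are local coordinates. The corresponding components of $f$ satisfy $f^iy_j=f^jy_i$, so $y_i$ divides $f^i$ and $c$ is analytic there too. We have obtained $f=c_\pm L_\pm\hat p$ on $\Sigma_\pm$.

**Matching the two sheets.** We work away from the zeros of $c_\pm$. Apply (B.1) with $p\in\Sigma_+$ and $p'\in\Sigma_-$. By the spanning property,

$$L_+x\wedge L_-y\wedge L_+\hat v\wedge L_-\hat v=0\qquad\text{for all }x,y\in\mathbb R^5,$$

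for an open set of $v$. Both ranks are at least four, so $L_+\hat v\wedge L_-\hat v=0$ for these $v$, and hence for all $v$. Pointwise parallel linear maps of rank at least two are proportional. After rescaling $c_-$, we may assume $L_+\hat v=L_-\hat v$ for all $v$. Then $\Delta=(L_+-L_-)\hat p$ is a constant vector.

Now take $q$ near $(q_0,\vec0)$, with $\lambda q_0$ slightly below 1. For $\vec q=0$, the section $\Pi_q$ is the sphere $p_0=\gamma q_0/(2-\lambda q_0)>M$, and $p_2,p_3$ have the opposite time component. So for nearby $q$ we have $p_1,p_4\in\Sigma_+$ and $p_2,p_3\in\Sigma_-$. Equation (4.7) becomes

$$(\chi_1^{-1}-\chi_4^{-1})\ L_+\hat p_1\wedge L_+\hat p_4\wedge L_+\hat q\wedge\Delta=0 .$$

The spanning property gives $L_+\hat q\wedge\Delta=0$ for an open set of $q$. The vectors $L_+\hat q$ span at least three dimensions, so $\Delta=0$. Thus $L_+=L_-$, which proves (4.5).
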